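# The end of hysteresis in Rayleigh-Bénard convection of a homeotropically aligned nematic liquid crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a fully nonlinear theory of the onset of convection in a homeotropic nematic heated from below in a strong vertical magnetic field $h=H/H_F$. Experiments at $h\lesssim80$ found chaotic convection below the critical Rayleigh number $R_c$, even beyond the tricritical field. We prove that this hysteresis disappears as $h$ grows. The proof covers smooth solutions of any amplitude and time dependence of the three-dimensional Ericksen-Leslie-Boussinesq equations, with unequal elastic constants and the full Leslie stress, in a star-shaped cell with conducting walls and vertical anchoring. For 5CB at the experimental aspect ratios, the hysteresis is at most $O(h^{-2})$. If the critical mode has no accidental degeneracy, the hysteresis is exactly zero beyond a finite field. Every solution then decays for $R\le R_c$, and just above onset its energy is eventually at most proportional to $R-R_c$, uniformly in $h$. We also obtain the coefficient of $h^{-2}$ in $R_c$.

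## I. Introduction

An isotropic Boussinesq fluid heated from below cannot sustain convection below its linear threshold $R_c$ [1]. A nematic liquid crystal can. Its viscosity and conductivity depend on the director $n$, which is reoriented by the flow [2]. With homeotropic alignment, the slow relaxation of $n$ leads to an oscillatory instability [3] and to hysteresis [4]. A vertical magnetic field shortens the relaxation time and changes the bifurcation.

The linear and weakly nonlinear theory was developed by Feng, Decker, Pesch, and Kramer [5]. Thomas, Pesch, and Ahlers (TPA) [6] measured the bifurcation sequence in the nematic 5CB for $8\lesssim h\lesssim80$. The onset was subcritical and oscillatory up to $h\simeq46$, subcritical and stationary up to $h_t\simeq57$, and supercritical beyond. In all three regimes a chaotic state survived down to a Rayleigh number $R_s<R_c$. TPA expected the director to freeze as $h\to\infty$, calculated the limit $R_\infty$ of $R_c$, and thought new phenomena at higher fields unlikely. Later experiments concerned much larger Rayleigh numbers [7]. We know of no theory for $R_s$ at high fields. A weakly nonlinear expansion cannot supply one, since it does not exclude distant branches.

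In the present paper we show that the sequence has a fourth and last regime, in which the hysteresis disappears. The difficulty is that a strong field does not by itself align the director: domain walls can be nearly in torque balance at any $h$. We overcome this by bounding the director distortion in terms of the dissipation. We then construct a functional that obeys a Landau-type inequality along every solution.

Several ingredients have precedents. The dilation identity in Sec. IV B is of Pohozaev's type [8]. Such identities have given constancy results for static nematics [9], uniqueness in elasticity [10], and decay in an unforced liquid-crystal model [11]. Lyapunov functionals built from mode amplitudes and a remainder were used in Ref. [12]. Our cross term follows the idea of hypocoercivity [13], and its positivity rests on the mechanism of Yudovich's proof of supercriticality in isotropic fluids [14].

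The results are asymptotic in $h$. We do not compute the field at which the last regime begins, and our estimates would place it far above $h=80$. The sidewalls are idealized, and non-Boussinesq effects and singular defects are excluded. We do not claim that all initial data give globally smooth solutions.

## II. Parameter Definitions and Values

We follow the scaling of TPA. The units are the thickness $d$, the time $d^2/\kappa_\parallel$, the temperature difference $\Delta T$, the viscosity $\alpha_4/2$, and the elastic constant $k_{33}$. Besides the Rayleigh number $R$, the parameters are

$$\sigma=\frac{\alpha_4}{2\rho\kappa_\parallel},\qquad F=\frac{\alpha_4\kappa_\parallel}{2k_{33}},\qquad h=\frac{Hd}{\pi}\sqrt{\frac{\rho\chi_a}{k_{33}}},\qquad \kappa_a=1-\frac{\kappa_\perp}{\kappa_\parallel}<1 .$$

The scaled Frank constants $k_1,k_2,k_3$ are arbitrary positive numbers. We put $\gamma_1=\alpha_3-\alpha_2>0$ and assume Parodi's relation $\gamma_2=\alpha_2+\alpha_3=\alpha_6-\alpha_5$.

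The 5CB data of Ref. [6] give $\kappa_a=0.404$ and

$$(\alpha_1,\dots,\alpha_6)=(-0.221,\,-2.470,\,-0.131,\,2,\,2,\,-0.601).$$

Here $\alpha_6$ is taken from Parodi's relation; the listed value is $-0.584$.

## III. Cell and Equations of Motion

The cell $\Omega\subset\{|z|<1/2\}$ is bounded and smooth. It is star-shaped, so that $x\cdot\nu\ge0$ for the outer normal $\nu$. An example is a cylinder with rounded edges.

Let $e$ be the vertical unit vector, and let $\perp$ denote horizontal components. We write

$$T=-z+\theta,\qquad w=v_z,\qquad m=n-e=u+\zeta e,\qquad u=n_\perp .$$

Since $|n|=1$, we have $|m|^2=-2\zeta$. The boundary conditions are $v=0$, $\theta=0$, $n=e$. We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L^2(\Omega)$, and $\|\cdot\|_p$ for $L^p(\Omega)$.

The free energy is $\mathcal F/F$, where $\mathcal F=\int(W+\tfrac12\pi^2h^2|u|^2)$ and

$$2W=k_0|\nabla n|^2+(k_1-k_0)(\operatorname{div}n)^2+(k_2-k_0)(n\cdot\operatorname{curl}n)^2+(k_3-k_0)|n\times\operatorname{curl}n|^2 .$$

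Here $k_0=\min k_i$. This is Frank's density up to a null Lagrangian. Thus $W(n,P)$ is a positive definite quadratic form in $P=\nabla n$, polynomial in $n$. The molecular field $g\perp n$ is defined by

$$f(n)\equiv-\operatorname{div}W_P+W_n+\pi^2h^2u=\lambda n-Fg .\tag{1}$$

Let $A$ and $\omega$ be the symmetric and antisymmetric parts of $(\partial_jv_i)$, and put

$$b_n(v)=-\gamma_1\omega n+\gamma_2[An-(n\cdot An)n],\qquad b(v)\equiv b_e(v)=\alpha_2\partial_zv_\perp+\alpha_3\nabla_\perp w .$$

With $D_t=\partial_t+v\cdot\nabla$, the equations are [2,5]

$$\begin{aligned}
\sigma^{-1}D_tv+\nabla\Pi&=\operatorname{div}\mathsf T-(\nabla n)^{\mathsf T}g+R\theta e,\qquad\operatorname{div}v=0,\\
\gamma_1D_tn+b_n(v)&=g,\\
D_tT&=\operatorname{div}(\mathsf K_n\nabla T),\qquad\mathsf K_n=(1-\kappa_a)I+\kappa_an\otimes n .
\end{aligned}\tag{2}$$

The Leslie stress, with $\mathring n=D_tn-\omega n$, is

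$$\mathsf T=\alpha_1(n\cdot An)n\otimes n+\alpha_2\mathring n\otimes n+\alpha_3n\otimes\mathring n+\alpha_4A+\alpha_5An\otimes n+\alpha_6n\otimes An .$$

A *solution* will mean a smooth solution for $0\le t<\infty$. No bound on it or its derivatives is assumed.

For a test velocity $\phi$ with strain rate $A_\phi$, elimination of $\mathring n$ gives $\int\mathsf T:\nabla\phi=Q_n(v,\phi)+\gamma_1^{-1}\langle g,b_n(\phi)\rangle$, where

$$Q_n(v,\phi)=\int\Big[\alpha_4A:A_\phi+\Big(\alpha_1+\frac{\gamma_2^2}{\gamma_1}\Big)(n\cdot An)(n\cdot A_\phi n)+\Big(\alpha_5+\alpha_6-\frac{\gamma_2^2}{\gamma_1}\Big)An\cdot A_\phi n\Big].$$

We assume strict dissipation: the integrand of $Q_n(v,v)$ is positive definite on traceless $A$. We put $K_n(\theta,\psi)=\langle\mathsf K_n\nabla\theta,\nabla\psi\rangle$, $Q=Q_e$, and $K=K_e$. A single argument denotes the quadratic form.

Let $X=(v,\theta,u)$. Let $Z=(\phi,\psi,G)$ be a test triple, with $\operatorname{div}\phi=0$, $\phi=\psi=0$ on $\partial\Omega$, and $G$ horizontal. For a reference Rayleigh number $R_0$, define

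$$M(X,Z)=\sigma^{-1}\langle v,\phi\rangle+R_0\langle\theta,\psi\rangle-\langle u,G\rangle .$$

Equations (2) imply

$$\begin{aligned}
M(\partial_tX,Z)={}&-Q_n(v,\phi)-\gamma_1^{-1}\big[\langle g,b(\phi)\rangle+\langle g-b(v),G\rangle\big]+R\langle\theta,\phi_z\rangle\\
&+R_0\big[\langle w,\psi\rangle-K_n(\theta,\psi)+\kappa_a\langle n_zn-e,\nabla\psi\rangle\big]+B(Z)+N(Z),
\end{aligned}\tag{3}$$

where

$$\begin{aligned}
B(Z)&=\sigma^{-1}\langle v,v\cdot\nabla\phi\rangle+R_0\langle\theta,v\cdot\nabla\psi\rangle-\langle g,\phi\cdot\nabla n\rangle,\\
N(Z)&=\gamma_1^{-1}\big[\langle(b_n-b)(v),G\rangle-\langle g,(b_n-b)(\phi)\rangle\big]-\langle u,v\cdot\nabla G\rangle .
\end{aligned}$$

The energy $\mathcal E=\|v\|^2/2\sigma+R_0\|\theta\|^2/2+\mathcal F/F$ satisfies

$$\dot{\mathcal E}=-Q_n(v)-\gamma_1^{-1}\|g\|^2-R_0K_n(\theta)+(R+R_0)\langle\theta,w\rangle+R_0\kappa_a\langle n_zn-e,\nabla\theta\rangle .\tag{4}$$

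For a frozen director the viscous form is

$$D(v,\phi)=Q(v,\phi)+\gamma_1^{-1}\langle b(v),b(\phi)\rangle .$$

Define the Stokes flow $\mathcal V\theta$ and the operator $\mathcal T$ by

$$D(\mathcal V\theta,\phi)=\langle\theta,\phi_z\rangle,\qquad K(\mathcal T\theta,\psi)=\langle(\mathcal V\theta)_z,\psi\rangle .$$

On $H_0^1$ with scalar product $K$, the operator $\mathcal T$ is compact, self-adjoint, and nonnegative. Its largest eigenvalue is $1/R_\infty$, where

$$R_\infty=\min\frac{D(v)K(\theta)}{\langle\theta,w\rangle^2}.\tag{5}$$

The corresponding eigenspace $E$ is finite-dimensional.

Below, $c$, $C$, and the constants in $\lesssim$ and $O(\cdot)$ depend only on the cell and the material. The symbol $o(1)$ refers to $h\to\infty$, uniformly in the solution and in $0\le R\le2R_\infty$.

We use two standard elliptic estimates. First, the solutions of the Dirichlet problems for $D$ and $K$ are bounded in $W^{2,6}\subset W^{1,\infty}$ by the $L^6$ norm of the force [15]. Second, the linearization of (1) is $L_hu=-Fg$, where $L_h=L+\pi^2h^2$ and $L$ is a symmetric, strongly elliptic Dirichlet operator with constant coefficients. For large $h$, the resolvent estimate [16] for $S=FL_h^{-1}$ reads

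$$h^2\|SG\|_p+h\|SG\|_{W^{1,p}}+\|SG\|_{W^{2,p}}\lesssim\|G\|_p,\qquad p=2,6.\tag{6}$$

## IV. Results

### A. Critical Rayleigh Numbers and Hysteresis

A symmetry of the cell is an orthogonal map $\mathsf O$ with $\mathsf O\Omega=\Omega$ and $\mathsf Oe=\pm e$. It acts on solutions by $(v,\theta,n)\mapsto(\mathsf Ov,\pm\theta,\pm\mathsf On)\circ\mathsf O^{-1}$. We use two conditions, neither of which involves $h$.

* **(S1)** Some symmetry acts on $E$ as $-1$.
* **(S2)** The only linear maps of $E$ commuting with all symmetries are multiples of the identity.

We prove (S1) for 5CB at the experimental aspect ratios in Sec. IV H. Condition (S2) is the usual exclusion of accidental degeneracy. In a circular cell it says that only one mode, with its rotated copies, is critical. We assume it only in part (c) below.

Let $R_c(h)$ be the infimum of the $R\ge0$ at which the linearized equations have an exponentially growing solution. In the following statement, $\mathcal E$ may be taken with $R_0=R_\infty$.

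**Theorem.**

(a) *For every $\delta>0$ and all sufficiently large $h$, every solution with $0\le R\le R_\infty-\delta$ has $\mathcal E\to0$ exponentially.*

(b) *Assume (S1). There are $\delta,C,h_*>0$ such that, for $h\ge h_*$, we have $|R_c-R_\infty|\le Ch^{-2}$, and every solution with $0\le R\le R_\infty+\delta$ satisfies*

$$\limsup_{t\to\infty}\mathcal E\le C\,(R-R_\infty+Ch^{-2})_+ .$$

(c) *Assume also (S2). Then, for $h\ge h_*$, the onset is stationary, and in the same range of $R$*

$$\limsup_{t\to\infty}\mathcal E\le C\,\big(R-R_c(h)\big)_+ .\tag{7}$$

*In particular, every solution returns to conduction for $R\le R_c(h)$. Moreover, $R_c=R_\infty+R_1h^{-2}+o(h^{-2})$, where*

$$\frac{R_1}{R_\infty}=\frac{\kappa_aF}{\pi^2}\,\frac{-\alpha_2\langle\partial_zw,\partial_z\Theta\rangle+\alpha_3\langle\nabla_\perp w,\nabla_\perp\Theta\rangle}{\langle w,\Theta\rangle}\tag{8}$$

*for any nonzero $\Theta\in E$ and $w=(\mathcal V\Theta)_z$.*

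The same bounds hold for $|\mathcal N-1|$, where the Nusselt number $\mathcal N$ is the volume-averaged upward heat flux. Indeed,

$$\mathcal N-1=\frac1{|\Omega|}\int\big[w\theta-\kappa_a|u|^2+\kappa_a\theta\operatorname{div}(n_zn)\big]=O(\mathcal E).$$

Sections IV B–G contain the proof.

### B. Distortion of the Director

For a vector field $p$ vanishing on $\partial\Omega$, put

$$f_n[p]=-\operatorname{div}W_P(n,\nabla p)+W_n(n,\nabla p)+\pi^2h^2p_\perp,\qquad|p|_h=\|\nabla p\|+h\|p_\perp\| .$$

We integrate by parts, using $W_P:\nabla p=2W$ and, on the boundary, $\nabla p=\partial_\nu p\otimes\nu$. This gives

$$-\langle f_n[p],x\cdot\nabla p\rangle=\int\Big(W+\tfrac32\pi^2h^2|p_\perp|^2\Big)+\oint(x\cdot\nu)W+\int W_n\cdot\big(x\cdot\nabla(n-p)\big),\tag{9}$$

with $W$ evaluated at $(n,\nabla p)$. The boundary term is nonnegative.

For $p=m$ the last term vanishes, and the left side equals $F\langle g,x\cdot\nabla n\rangle$. Hence, for every $h$,

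$$\mathcal F\lesssim\|g\|^2 .\tag{10}$$

The sidewalls matter here. In an infinite layer, a horizontal $2\pi$ wall has $g=0$.

To reach the exact threshold we need more. The next lemma says that any director field is close to the linear response to its own molecular field.

**Lemma 1.** *Let $\bar g$ be horizontal, $\xi=\|\bar g\|_6$, and $\bar u=-S\bar g$. For large $h$, every smooth unit field $n$ with $n=e$ on $\partial\Omega$ satisfies*

$$|m-\bar u|_h\lesssim\|g-\bar g\|+\xi^2 .$$

*Proof.* If $\xi$ exceeds a fixed $\xi_0>0$, this follows from (6) and (10). For $\xi\le\xi_0$ small, put

$$\bar n=\bar u+(1-|\bar u|^2)^{1/2}e,\qquad p=n-\bar n .$$

By (6), $\|\bar n-e\|_{W^{2,6}}+\|f(\bar n)\|_6\lesssim\xi$ and $\|\bar n-e-\bar u\|_{W^{2,6}}\lesssim\xi^2$. Write $f(\bar n)=\bar\lambda\bar n-F\tilde g$ as in (1). Since $f(\bar n)_\perp=L_h\bar u+O(\xi^2)$ in $L^2$, we have $\|\tilde g-\bar g\|\lesssim\xi^2$.

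Because $W$ is quadratic in the gradient,

$$|f(n)-f(\bar n)-f_n[p]|\lesssim|p|\big(|\nabla^2\bar n|+|\nabla\bar n|^2\big)+|\nabla p||\nabla\bar n| .$$

The right side has $L^2$ norm $O(\xi|p|_h)$. The last term of (9) is $O(\xi|p|_h^2)$.

It remains to estimate the multiplier terms. Both directors have unit length, so

$$(\lambda n-\bar\lambda\bar n)\cdot(x\cdot\nabla p)=-\lambda\,p\cdot(x\cdot\nabla\bar n)+\bar\lambda\,p\cdot(x\cdot\nabla n).$$

The integral of the second term is at most

$$C\|\bar\lambda\|_3\|p\|_6\|\nabla n\|\lesssim\xi|p|_h(\xi+|p|_h).$$

In the first term we insert $\lambda=n\cdot f(n)$ and integrate by parts once. The result is bounded by a constant times

$$\int\Big[\xi|p|\big(|\nabla n|^2+h^2|u|^2\big)+|\nabla n|\big(\xi|\nabla p|+\xi|p|+|p||\nabla^2\bar n|\big)\Big].$$

Using $|p|\le2$, $|\nabla n|\lesssim\xi+|\nabla p|$, $u=\bar u+p_\perp$, and (6), this too is $O(\xi|p|_h(\xi+|p|_h))$.

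Thus (9) yields

$$|p|_h^2\lesssim(\|g-\bar g\|+\xi^2)|p|_h+\xi|p|_h^2 .$$

For small $\xi_0$ the last term is absorbed. Finally, $p$ and $m-\bar u$ differ by a vertical field of size $O(\xi^2)$ in $H^1$. ∎

Inequality (10) also gives bounds independent of $h$ and of the initial data. The excess temperature $T_*=(|T|-\frac12)_+$ vanishes on $\partial\Omega$ and obeys

$$\frac d{dt}\int T_*^6=-30\int T_*^4\,\nabla T_*\cdot\mathsf K_n\nabla T_*\le-c\int T_*^6 .$$

The mechanical energy $\mathcal E_m=\|v\|^2/2\sigma+\mathcal F/F$ obeys, by (10),

$$\dot{\mathcal E}_m=-Q_n(v)-\gamma_1^{-1}\|g\|^2+R\langle\theta,w\rangle\le-c\,\mathcal E_m+C\|\theta\|^2 .$$

Hence, after a finite time, every solution satisfies

$$\|\theta\|_6+\mathcal E\lesssim1 .\tag{11}$$

From now on we consider only such times.

### C. Critical Modes and Amplitudes

A stationary solution of the linearized equations has $v=R\mathcal V\theta$, $g=b(v)$, $u=-Sg$, and $\theta=R\mathcal T_h\theta$, where

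$$K(\mathcal T_h\theta,\psi)=K(\mathcal T\theta,\psi)-\kappa_a\langle Sb(\mathcal V\theta),\nabla_\perp\psi\rangle .\tag{12}$$

By (6), $\mathcal T_h-\mathcal T=O(h^{-2})$ in operator norm. In general $\mathcal T_h$ is not self-adjoint.

Choose a basis $\Theta_j^\infty$ of $E$, with $v_j^\infty=R_\infty\mathcal V\Theta_j^\infty$, such that

$$\sigma^{-1}\langle v_i^\infty,v_j^\infty\rangle+R_\infty\langle\Theta_i^\infty,\Theta_j^\infty\rangle=\delta_{ij}.$$

For part (b), set $R_0=R_\infty$, $\Theta_j=\psi_j=\Theta_j^\infty$, and $\beta=h^{-2}$.

For part (c), let $P_h$ be the spectral projection of $\mathcal T_h$ near $1/R_\infty$. It commutes with the symmetries and differs from the projection onto $E$ by $O(h^{-2})$. Its range therefore carries the same representation as $E$. By (S2), $\mathcal T_h$ acts on this range as a real number $1/R_0$, with $R_0=R_\infty+O(h^{-2})$. Set $\Theta_j=P_h\Theta_j^\infty$, $\psi_j=P_h^*\Theta_j^\infty$, and $\beta=0$.

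In both cases the form $\varrho(\theta,\psi)=K(\theta-R_0\mathcal T_h\theta,\psi)$ satisfies

$$|\varrho(\Theta_j,\psi)|\lesssim\beta\|\nabla\psi\|,\qquad|\varrho(\theta,\psi_j)|\lesssim\beta\|\nabla\theta\| .\tag{13}$$

With $v_j=R_0\mathcal V\Theta_j$, define

$$X_j=(v_j,\Theta_j,-Sb(v_j)),\qquad Z_j=(v_j,\Theta_j,b(v_j)).$$

The adjoint modes $\Psi_j=(\phi_j,\psi_j,G_j)$ are defined by

$$\begin{gathered}
\chi_j=S\nabla_\perp\psi_j,\qquad G_j=-b(\phi_j)-\gamma_1R_0\kappa_a\chi_j,\\
D(v,\phi_j)=R_0\big[\langle w,\psi_j\rangle-\kappa_a\langle b(v),\chi_j\rangle\big]\quad\text{for all }v .
\end{gathered}\tag{14}$$

Taking $v=\mathcal V\theta$ shows that $\langle\theta,\phi_{j,z}\rangle=R_0K(\mathcal T_h\theta,\psi_j)$.

The pairs $(v_j,\Theta_j)$ and $(\phi_j,\psi_j)$ differ from $(v_j^\infty,\Theta_j^\infty)$ by $O(h^{-2})$ in $H^1$. In case (c) we also have

$$-\operatorname{div}\mathsf K_e\nabla\Theta_j=v_{j,z}+\kappa_a\operatorname{div}Sb(v_j),\qquad-\operatorname{div}\mathsf K_e\nabla\psi_j=\phi_{j,z}.$$

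We apply the elliptic estimates to $v_j$, then to these two equations, and then to (14). In both cases the result is

$$\begin{gathered}
(v_j,\Theta_j),\ (\phi_j,\psi_j)=(v_j^\infty,\Theta_j^\infty)+O(h^{-1})\quad\text{in }W^{2,6},\\
h\|\chi_j\|_{W^{1,6}}+\|G_j\|_{W^{1,6}}\lesssim1 .
\end{gathered}\tag{15}$$

Thus $M(X_i,\Psi_j)=\delta_{ij}+O(h^{-1})$. After a linear recombination of the $\psi_j$, which preserves (13)–(15), we may take $M(X_i,\Psi_j)=\delta_{ij}$. All these modes change sign under the symmetry in (S1).

For a solution, define

$$a_j=M(X,\Psi_j),\qquad\bar X=(\bar v,\bar\theta,\bar u)=\sum a_jX_j,\qquad\bar Z=(\bar v,\bar\theta,\bar g)=\sum a_jZ_j .$$

Primes denote remainders: $X'=X-\bar X$, $g'=g-\bar g$, and $m'=m-\bar u$. Put

$$Y=\|\nabla v'\|+\|\nabla\theta'\|+\|g'\|,\qquad s=Y+|a|^2 .$$

For part (a) we instead set $a\equiv0$ and $R_0=R_\infty$.

### D. Nonlinear Terms and Dissipation

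By (10), $\mathcal E\lesssim|a|^2+Y^2$. Together with (11), this gives

$$|a|^2\lesssim\mathcal E\lesssim\min(1,s),\qquad\|\theta'\|_6\lesssim\min(1,Y).\tag{16}$$

Lemma 1 gives $\|\nabla m'\|+h\|u'\|\lesssim s$. Since $|\nabla\zeta|\le|u||\nabla n|$, Sobolev's inequality gives

$$\|\zeta\|_{3/2}\lesssim\|\nabla\zeta\|_1\lesssim\mathcal F/h\lesssim s/h .$$

Interpolating between $L^{3/2}$ and $L^6$, and using (6) and the definition of $\mathcal F$, we obtain

$$\|m'\|_3\lesssim h^{-1/3}s,\qquad\|\bar u\|_\infty\lesssim\frac{|a|}h,\qquad\|u'\|\lesssim\frac{\min(\mathcal E^{1/2},s)}h .\tag{17}$$

Let $U,U_1,U_2$ denote components of $v,\nabla v,\theta,\nabla\theta,g,m,\nabla m$. Each splits as $\bar U+U'$, with $\|\bar U\|_\infty\lesssim|a|$ and $\|U'\|\lesssim s$. For a fixed polynomial $\Phi$, the identity $|m|^2=2|\zeta|$ implies

$$\Phi(n)-\Phi(e)=\nabla\Phi(e)\cdot\bar u+O(|m'|).$$

Hölder's inequality then gives, for any function $q$,

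$$\int[\Phi(n)-\Phi(e)]\,Uq=\int(\nabla\Phi(e)\cdot\bar u)\,\bar Uq+o(1)\,s(|a|+s)\|q\|_6,\tag{18}$$

$$\int\Phi(n)\,U_1U_2\,q=\int\Phi(e)\,\bar U_1\bar U_2\,q+O\big(s(|a|+s)\big)\|q\|_\infty .\tag{19}$$

We call the first terms on the right the *quadratic parts*. That of (18) is $O(|a|^2/h)\|q\|_6$.

The terms of $B$ have the form (19). Those of $N$, $Q_n-Q$, and $K_n-K$ have the form (18). So do those containing $n_zn-e-u=\zeta u-|u|^2e$. We also have $|n_zn-e-\bar u|\lesssim|m'|$.

By (12),

$$K(\bar\theta,\psi)-\langle\bar w,\psi\rangle-\kappa_a\langle\bar u,\nabla\psi\rangle=\varrho(\bar\theta,\psi).\tag{20}$$

Also $\|\theta v-\bar\theta\bar v\|\lesssim Y$, by (11). With $J=\bar v\cdot\nabla\bar\theta$, the heat equation therefore gives

$$\|\partial_t\theta+J\|_{H^{-1}}\lesssim Y+o(1)s+\beta|a| .\tag{21}$$

The energy law (4) controls only $Q_n$, which is smaller than the frozen-director form $D$. To recover the difference, put

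$$V=R_\infty\mathcal V\theta',\qquad\tau=R_\infty\mathcal T\theta' .$$

Both are $O(\min(1,Y))$ in $W^{2,6}$. Since $\bar g=b(\bar v)$, Eqs. (3) and (18) with $Z=(0,0,b(V))$ give

$$\langle\partial_tu,b(V)\rangle=\gamma_1^{-1}\langle g'-b(v'),b(V)\rangle+o(1)s^2 .\tag{22}$$

Define

$$\begin{aligned}
\mathcal D&=Q_n(v')+\gamma_1^{-1}\|g'\|^2+R_\infty K_n(\theta'),\\
\mathcal H&=\mathcal D-2R_\infty\langle\theta',w'\rangle-2\gamma_1^{-1}\langle g'-b(v'),b(V)\rangle .
\end{aligned}$$

**Lemma 2.** *We have $\mathcal H\ge c\Sigma^2-o(1)s^2$, where*

$$\Sigma^2=\|\nabla(v'-V)\|^2+\|g'-b(V)\|^2+\|\nabla(\theta'-\tau)\|^2 .$$

*Proof.* By definition, $D(V,v')=R_\infty\langle\theta',w'\rangle$ and $D(V)=R_\infty K(\tau,\theta')$. Completing squares gives the identity

$$\begin{aligned}
\mathcal H={}&Q_n(v'-V)+\gamma_1^{-1}\|g'-b(V)\|^2+R_\infty K_n(\theta'-\tau)+R_\infty K(\tau,\theta'-\tau)\\
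&+(Q_n-Q)(2v'-V,V)+R_\infty(K_n-K)(2\theta'-\tau,\tau).
\end{aligned}$$

The fourth term is nonnegative because $0\le R_\infty\mathcal T\le1$. The second line is $O(\|m\|\,Y\min(1,Y))$, which is $o(1)s^2$ by (17). ∎

### E. Decay well below Threshold

Let $a\equiv0$, so that primed and unprimed fields coincide. For $R\le R_\infty-\delta$, put

$$\mu=\frac{R+R_\infty}{2R_\infty}\le1-\frac{\delta}{2R_\infty},\qquad\mathcal L=\mathcal E+2\mu\langle u,b(V)\rangle=(1+O(h^{-1}))\,\mathcal E .$$

We have $\|b(\partial_tV)\|\lesssim\|\partial_t\theta\|_{H^{-1}}\lesssim s$. Equations (4), (17), and (22) therefore give

$$\dot{\mathcal L}=-(1-\mu)\mathcal D-\mu\mathcal H+o(1)s^2\le-(c\delta-o(1))s^2 .$$

Since $\mathcal E\lesssim s^2$ by (10), part (a) follows.

### F. Threshold Region and beyond

Assume (S1), and let $r=R-R_0$ satisfy $|r|\le2\delta$, with $\delta$ small. Lower Rayleigh numbers are covered by part (a). We write $\mathcal R$ for any quantity with

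$$|\mathcal R|\le o(1)s^2+C(|r|+\beta)(|a|+s)s .$$

#### 1. Amplitudes

Insert $Z=\Psi_j$ in (3). By (14), the linear terms in $v$ and $g$ combine to $R_0\kappa_a\langle g,\chi_j\rangle$. Hence

$$\dot a_j=r\langle\theta,\phi_{j,z}\rangle-R_0\varrho(\theta,\psi_j)+B(\Psi_j)+I_j+\frac{R_0\kappa_a}F\langle L_hu+Fg,\chi_j\rangle,$$

where $I_j$ is a sum of terms (18) with $\|q\|_6\lesssim1$. By (1), the last bracket equals

$$\langle L_hu-f(n),\chi_j\rangle+\langle f(n),(u\cdot\chi_j)n\rangle .$$

Integrate by parts and use $\nabla\zeta=-(\nabla m)^{\mathsf T}m$. This produces terms (18) with $q$ a component of $\nabla\chi_j$, terms (19) with $q$ a component of $\chi_j$, and the term $\pi^2h^2\int|u|^2u\cdot\chi_j$.

By (15), the relevant norms of $q$ are $O(h^{-1})$. The last term is $O((|a|^3+s^2)/h)$, because $|u|^3\lesssim|\bar u|^3+|u'|^2$.

Each of $B$, $N$, $I_j$, and the last bracket is invariant when the state and the test function are transformed together. The symmetry in (S1) reverses both $\bar X$ and the modes used as test functions. A quadratic part tested against such a mode thus equals its own negative, and vanishes. We conclude that

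$$\dot a_j=r\langle\theta,\phi_{j,z}\rangle-R_0\varrho(\theta,\psi_j)+B(\Psi_j)+o(1)s(|a|+s),$$

$$|\dot a|\lesssim(|r|+\beta)|a|+s+s^2 .\tag{23}$$

The same cancellation, with (15), gives $\sum a_jB(\Psi_j)=B(\bar Z)+o(1)s^2$ and $N(\bar Z)=o(1)s^2$. Here we used $|a|(|a|+s)\lesssim s$. Therefore

$$\frac d{dt}\frac{|a|^2}2=r\Lambda(a)+O(\beta|a|^2)+B(\bar Z)+\mathcal R,\tag{24}$$

where $\Lambda(a)=\sum a_j\langle\bar\theta,\phi_{j,z}\rangle$. As $h\to\infty$, this quadratic form tends to $K(\sum a_j\Theta_j^\infty)$. Hence $c|a|^2\le\Lambda(a)\le C|a|^2$.

#### 2. Remainder

Define

$$\mathcal E'=\mathcal E-M(X,\bar Z)+\tfrac12M(\bar X,\bar Z),\qquad\mathcal L'=\mathcal E'+2\langle u',b(V)\rangle .$$

Since $S$ is self-adjoint, the matrix $M(X_i,Z_j)$ is symmetric. Hence

$$\dot{\mathcal E}'=\dot{\mathcal E}-M(\partial_tX,\bar Z)-M(X',\partial_t\bar Z).$$

We use (3), (4), (20), and $D(\bar v,v')=R_0\langle\bar\theta,w'\rangle$. This gives exactly

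$$\begin{aligned}
\dot{\mathcal E}'={}&-Q_n(v')-\gamma_1^{-1}\|g'\|^2-R_0K_n(\theta')+2R_0\langle\theta',w'\rangle-B(\bar Z)\\
&+r\langle\theta,w'\rangle-R_0\varrho(\bar\theta,\theta')-(Q_n-Q)(\bar v,v')-R_0(K_n-K)(\bar\theta,\theta')\\
&+R_0\kappa_a\langle n_zn-e-\bar u,\nabla\theta'\rangle-N(\bar Z)-\sum\dot a_jM(X',Z_j).
\end{aligned}\tag{25}$$

The condition $M(X',\Psi_j)=0$, with (15) and (17), implies

$$|M(X',Z_j)|+\big|\sigma^{-1}\langle v',v_j^\infty\rangle+R_\infty\langle\theta',\Theta_j^\infty\rangle\big|\lesssim h^{-1}\min(\mathcal E^{1/2},s).\tag{26}$$

By (13), (17), (23), and (26), the last two lines of (25) are of type $\mathcal R$. So is the error from replacing $R_0$ by $R_\infty$ in the first line.

The derivative of $\langle u',b(V)\rangle$ consists of (22) and

$$\langle u',b(\partial_tV)\rangle-\langle\partial_t\bar u,b(V)\rangle=O\big(h^{-1}\min(1,s)\big)\big(\|\partial_t\theta\|_{H^{-1}}+|\dot a|\big).$$

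This is of type $\mathcal R$ by (21) and (23). Thus $\dot{\mathcal L}'=-\mathcal H-B(\bar Z)+\mathcal R$.

Let $\theta_E$ be the $K$-orthogonal projection of $\theta'$ onto $E$. The spectral gap of $\mathcal T$ gives $\|\nabla(\theta'-\theta_E)\|\lesssim\Sigma$. Consequently $\|\nabla(v'-R_\infty\mathcal V\theta_E)\|\lesssim\Sigma$. By (26), the coordinates of $\theta_E$ are then $O(\Sigma+s/h)$. Hence $Y\lesssim\Sigma+s/h$, and Lemma 2 yields

$$\dot{\mathcal L}'\le-cY^2-B(\bar Z)+\mathcal R .\tag{27}$$

The term $B(\bar Z)$ is not small, but it cancels between (24) and (27).

#### 3. Saturation

The function $J=\bar v\cdot\nabla\bar\theta$ lies in $H_0^1$, with norm $O(|a|^2)$. Moreover,

$$\langle J,z\rangle=-\langle\bar\theta,\bar w\rangle\le-c|a|^2,$$

so $\|J\|\ge c|a|^2$. It is invariant under the symmetry in (S1), and hence orthogonal to $\partial_t\bar\theta$.

By (16) and (23), $|\langle\theta',\partial_tJ\rangle|\lesssim Ys+(|r|+\beta)|a|s$. With (21), this gives

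$$\frac d{dt}\langle\theta',J\rangle\le-\|J\|^2+CYs+\mathcal R\le-c|a|^4+CY^2+\mathcal R .\tag{28}$$

Now put

$$\mathcal L=\tfrac12|a|^2+\mathcal L'+\varepsilon\langle\theta',J\rangle .$$

We have

$$\tfrac12|a|^2+\mathcal E'-\mathcal E=-M(X',\bar Z)+\tfrac12\big[|a|^2-M(\bar X,\bar Z)\big]=O(\mathcal E/h).$$

By (11) and (17), it follows that $\mathcal L=(1+O(h^{-1}+\varepsilon))\,\mathcal E$.

Add (24), (27), and $\varepsilon$ times (28). Choose first $\varepsilon$ small, then $\delta$ small and $h$ large. Young's inequality applied to $\mathcal R$ gives

$$\dot{\mathcal L}\le-cs^2+r\Lambda(a)+C(\beta+r^2)|a|^2 .$$

For small $\delta$, the $r^2$ term is at most $|r|\Lambda(a)/2$. By (16), we arrive at the Landau inequality

$$\dot{\mathcal L}\le C\,(R-R_0+C\beta)_+\,\mathcal L-c\,\mathcal L^2 .\tag{29}$$

Hence $\limsup\mathcal E\lesssim(R-R_0+C\beta)_+$. This is the bound in (b). It is also (7), once $R_0$ is identified with $R_c$.

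### G. The High-Field Limit of $R_c$

The calculations of Secs. IV E and F apply to the linearized equations. There $\mathcal F=\frac12\langle L_hu,u\rangle$ and $u'=-Sg'$, the nonlinear terms are absent, and $s$ is replaced by $Y$. They exclude growth for $R\le R_0-C\beta$.

In the linear problem $\mathcal E'$ is the energy of $X'$, so $\mathcal L'\ge0$ for large $h$. For $C\beta<r\le2\delta$, subtracting (27) from (24) gives

$$\frac d{dt}\big(\tfrac12|a|^2-\mathcal L'\big)\ge cr|a|^2\ge2cr\big(\tfrac12|a|^2-\mathcal L'\big).$$

A disturbance starting with $X'=0$ and $a\ne0$ therefore grows exponentially. Thus $|R_c-R_0|\le C\beta$, which completes (b). In case (c) we obtain $R_c=R_0$, and the neutral modes $X_j$ are stationary.

To find $R_1$, test $\mathcal T_h\Theta_j=\Theta_j/R_c$ with $\Theta_j^\infty$:

$$\Big(\frac1{R_c}-\frac1{R_\infty}\Big)K(\Theta_j,\Theta_j^\infty)=-\kappa_a\langle b(\mathcal V\Theta_j),S\nabla_\perp\Theta_j^\infty\rangle .$$

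By the spectral theorem, $\pi^2h^2S\to F$ strongly in $L^2$. Also $K(\Theta_j^\infty)=\langle v_{j,z}^\infty,\Theta_j^\infty\rangle$, and incompressibility gives $\langle\partial_zv_\perp,\nabla_\perp\Theta\rangle=-\langle\partial_zw,\partial_z\Theta\rangle$. Equation (8) follows, and the theorem is proved. ∎

TPA noted that $R_1\propto k_{33}^{-1}$ but did not calculate it. Since $F/h^2$ contains no elastic constant, Eq. (8) shows that the leading shift of $R_c$ at a given $H$ is independent of elasticity.

For a rough estimate in a wide cell, take $\Theta\propto\cos kx\,\cos\pi z$ with $k=4.3$. Then

$$R_1/R_\infty\simeq\kappa_aF\,(-\alpha_2+\alpha_3k^2/\pi^2)\simeq0.90F .$$

With the value $F=461$ quoted by TPA, the shift at $h=80$ is about 6.5%. They reported about 6%.

### H. Cells Filled with 5CB

We finally verify strict dissipation and (S1) for the values in Sec. II. The integrand of $Q_n(v)$ is

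$$2|A|^2+1.178\,(n\cdot An)^2-1.493\,|An-(n\cdot An)n|^2\ge1.25|A|^2 .$$

Hence $D(v)\ge Q(v)\ge0.62\|\nabla v\|^2$. Also $K(\theta)\ge0.59\|\nabla\theta\|^2$.

Let $\Omega$ be symmetric about $z=0$ and contain the box $|x|,|y|<\pi$, $|z|<1/2$. Since $\pi\sqrt2<4.45$, this includes rounded cylinders with the aspect ratios 5.01, 6.15, and 10.6 used by TPA. The midplane reflection acts as $-1$ on temperature fields even in $z$. It therefore suffices to exclude odd fields from $E$.

For an isotropic layer between rigid conducting plates, the minimum of $\|\nabla v\|^2\|\nabla\theta\|^2/\langle\theta,w\rangle^2$ over odd modes is $17610.4$ [17]. An odd element of $E$, extended by zero to the layer, would thus imply

$$R_\infty\ge0.62\times0.59\times17610>6400 .$$

For an upper bound, let $j(x)=\cos4x+\cos5x$. In the box take

$$\Xi=j(x)\cos\frac y2\cos^2\pi z,\qquad v=(-\partial_z\Xi,0,\partial_x\Xi),\qquad\theta=j'(x)\cos\frac y2\cos\pi z,$$

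and extend $v$ and $\theta$ by zero. For such a flow,

$$D(v)=\int\Big[\eta_1(\partial_zv_x)^2+(\eta_1+\eta_2+\alpha_1)(\partial_zw)^2+\eta_2|\nabla_\perp w|^2+(\partial_yv_x)^2\Big].$$

The Miesowicz viscosities are $\eta_1=(\alpha_4+\alpha_5-\alpha_2)/2=3.235$ and $\eta_2=(\alpha_3+\alpha_4+\alpha_6)/2=0.634$.

We have $\int j'^2/\int j^2=20.5$ and $\int j''^2/\int j^2=440.5$. After dividing each form by $\int j^2dx\int\cos^2(y/2)\,dy$,

$$\begin{aligned}
D(v)&=2\pi^4\eta_1+\tfrac{\pi^2}2\big[20.5(\eta_1+\eta_2+\alpha_1)+\tfrac14\big]+\tfrac38\eta_2(445.625)<1110,\\
K(\theta)&=\tfrac12\big[20.5\pi^2+0.596(445.625)\big]<235,\\
\langle\theta,w\rangle&=82/(3\pi)>8.7 .
\end{aligned}$$

By (5), $R_\infty<3500$. So $E$ contains no odd field, and (S1) holds.

For 5CB in these cells, convection at high fields can therefore persist at most $O(h^{-2})$ below $R_c$. Unless the critical mode is accidentally degenerate, it cannot persist below $R_c$ at all once $h\ge h_*$.
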